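\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Ops}{\mathrm{Ops}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\cK}{\mathcal K}
\newcommand{\bK}{\overline{\mathcal K}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\tT}{\widetilde{\mathsf T}}

\begin{document}
\title{Local Operators of Argyres--Douglas Theories\\ From Quiver Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

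\begin{abstract}
We compute the local operators in the holomorphic-topological twist of the Argyres--Douglas theories $(A_{k-1},A_{n-1})$ from their line operators. The category of lines is modelled by a localized category of quiver Hecke modules, and the local operators are the derived endomorphisms of its unit. For every element of a simply laced Weyl group, we show that these endomorphisms are computed by an explicit complex built from Rickard complexes. For coprime $k$ and $n$, we deduce that the local operators are bosonic, apart from one free fermion for each frozen variable. The bosonic factor is the stable colored Khovanov--Rozansky homology of the $(k,n)$ torus knot, and it agrees as a graded space with the vacuum module of the minimal model $W_k(k,k+n)$. For $k=2$ the complex lifts the infrared formula of C\'ordova--Shao. In that case we also determine the product, and obtain the classical limit of the Virasoro minimal model.
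\end{abstract}

\tableofcontents

\section{Background}

Every 4d $\mathcal N=2$ theory has a holomorphic-topological twist \cite{Kap}. Its line operators form a monoidal category, and its local operators form the derived endomorphism algebra of the trivial line. For gauge theories with cotangent matter, the category was constructed by Cautis and Williams \cite{CW}. Niu \cite{Niu} computed the endomorphisms, and found the classical limit of the BRST complex of \cite{BLLPRR}. For pure $SU(2)$ theory, Khan \cite{Khan} has made the cohomology explicit.

These computations start from a gauge group and a representation, so they do not reach theories without an $\mathcal N=2$ Lagrangian. The basic such theories are the Argyres--Douglas theories $(A_{k-1},A_{n-1})$ \cite{CNV}. The aim of this paper is to compute their local operators from their line operators. For coprime $k$ and $n$, physics makes two predictions.
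\begin{itemize}
\item The local operators form the vacuum module of the minimal model $W_k(k,k+n)$ \cite{CS}. Their cohomological degree refines its character to the Macdonald index. For $k=2$, the refinement should come from the PBW filtration of the Virasoro algebra \cite{Song}.
\item Their Euler character can be computed from free vector multiplets and BPS particles on the Coulomb branch \cite{CS}. It is an open problem to lift this infrared formula to the operators themselves. Steps toward a lift were taken by Gaiotto--Khan \cite{GK} and by Gaiotto--Grygoryev--Li \cite{GGL}, who compare morphism spaces through their indices. The recent construction of line operators from Hall algebras in \cite{FSYZ} concerns symmetric quivers and pure gauge theory.
\end{itemize}

Our starting point is the expectation that line operators form a rigid monoidal categorification of the cluster algebra of the BPS quiver \cite{CW,GGL}. Such categorifications exist. To a Weyl group element $w$, the papers \cite{KKKO,KKOP2} attach a rigid monoidal category $\widetilde{\mathscr C}_w$, obtained from modules over a quiver Hecke algebra by inverting the frozen objects. For the permutation $w_{k,n}\in S_{k+n}$ that exchanges blocks of sizes $k$ and $n$, its quiver is the BPS quiver of $(A_{k-1},A_{n-1})$, with $k+n-1$ frozen vertices added. We take $\widetilde{\mathscr C}_w$ as our model for the category of lines, and write $\Ops_w$ for the derived endomorphism algebra of its unit. The physical interpretation plays no role in the proofs.

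The definition of $\Ops_w$ is hard to use directly, since it is a limit of Ext algebras of modules whose size goes to infinity. We first show, for every $w$ in every simply laced finite type (Theorem \ref{thm:main}), that
\begin{equation}
\Ops_w^\vee\cong H_*\big(\Hom(\Theta_w,1_0)\otimes_\Pi\C\big).
\end{equation}
Here $\Theta_w$ is a Rickard complex in the categorified quantum group, and $\Pi$ is the ring of bubbles. For coprime $k,n$ we then prove (Theorem \ref{thm:AD}) that
\begin{equation}
\Ops_{w_{k,n}}\cong \mathcal V_{k,n}\otimes\sF_{k+n-1},
\end{equation}
where $\sF_p$ is the algebra of $p$ free fermions and their derivatives. The space $\mathcal V_{k,n}$ lies in even degrees and has the graded dimension of $W_k(k,k+n)$. With its two gradings, it is the large color limit of the lowest row of the Khovanov--Rozansky homology of the torus knot $T(k,n)$. Finally, for the theories $(A_1,A_{2m})$ we prove an isomorphism of bigraded algebras (Theorem \ref{thm:ring}):
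\begin{equation}
\Ops_{w_{2,2m+1}}\cong \C[T,\partial T,\partial^2T,\dots]\big/\big(\partial^j(T^{m+1}):j\ge0\big)\ \otimes\ \sF_{2m+2}.
\end{equation}
The first factor is the associated graded of the $(2,2m+3)$ Virasoro minimal model, and $T$ is its stress tensor. To our knowledge, these are the first interacting non-Lagrangian theories whose local operators have been obtained from a category of lines. For $k>2$ we do not determine the product, and we do not construct the Poisson bracket for any $k$.

Several ideas come from elsewhere. The main tool is Webster's tensor product algebra \cite{Web1}, together with an exact sequence of Kang--Kashiwara \cite{KK}. The parity of colored torus knot homology is a theorem of Conners \cite{Con}. Kanade \cite{Kan} obtained $W$-algebra characters as limits of torus knot polynomials, and our character calculation is of the same kind. A map from Argyres--Douglas operators to free fermions, like the one in Section \ref{sec:ring}, was proposed on physical grounds in \cite{BBJ}.

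Section \ref{sec:cat} introduces the categories, and Section \ref{sec:voa} the vertex algebras. Section \ref{sec:comp} contains the general computation. Section \ref{sec:AD} applies it to the Argyres--Douglas theories, and Section \ref{sec:ring} determines the product for $k=2$.

\section{Quiver Hecke Algebras and Rickard Complexes}\label{sec:cat}

\subsection{Quiver Hecke Algebras}

Let $\mathfrak g$ be a simply laced simple Lie algebra over $\C$, with Dynkin diagram $I$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. For a dominant weight $\lambda$, put $\lambda_i=(\lambda,\alpha_i)$ and $\underline\lambda=\min_i\lambda_i$.

Let $R=\bigoplus_\beta R(\beta)$ be the symmetric quiver Hecke algebra \cite{KL1,Rou}. Modules are graded, $\Hom$ includes maps of all internal degrees, and harmless grading shifts are omitted. A diagram of internal degree $2h$ is said to have \emph{spin} $h$, and so is an Ext class of internal degree $-2h$. Thus a dot has spin one. The variable $q$ counts spin, and $(q)_a=\prod_{j=1}^a(1-q^j)$. The word ``degree'' alone means homological or cohomological degree.

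We write $X\circ Y$ for convolution, $\Res$ for its right adjoint, and $\sigma$ for the automorphism of $R$ that reverses the order of the strands. The cyclotomic quotient $R^\lambda$ imposes $x^{\lambda_i}=0$ on the leftmost strand, where $i$ is its color. On $R^\lambda$-modules, $F_i$ adds a strand on the right and $E_i$ removes one. We use the following facts.
\begin{enumerate}
\item[(R1)] Convolution is exact, $\Res(X\circ Y)$ has a natural Mackey filtration, and the characters of simple modules are linearly independent \cite{KL1}. The module $X\circ Y$ is naturally isomorphic to the module coinduced from $Y\boxtimes X$ \cite[Theorem 2.2]{LV}. Each $R(\beta)$ has finite global dimension \cite{Kato}.
\item[(R2)] Indecomposable projectives correspond to the canonical basis. For self-dual simple modules $L,L'$, the space $\Ext^j(L,L')$ lies in spins $\ge j/2$ \cite{VV}.
\item[(R3)] Projective $R^\lambda$-modules categorify $V(\lambda)$, and the functors $E_i,F_i$ are exact and preserve projectives. Each $R^\lambda(\beta)$ is a finite-dimensional symmetric algebra with a homogeneous trace \cite{KK,Web1}.
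\item[(R4)] Suppose $X$ is simple of weight $\mu$, with $E_iX=0$ and $p=(\mu,\alpha_i)$. Then $\End(F_i^aX)$ is the quotient $\NH_a^p$ of the nilHecke algebra $\NH_a$ by $x_1^p$. The same holds with $E_i$ and $F_i$ exchanged and $p=-(\mu,\alpha_i)$ \cite[\S5]{CR}.
\end{enumerate}

\subsection{The Category of Line Operators}

Fix a reduced expression $w=s_{i_\ell}\cdots s_{i_1}$; we call $(i_1,\dots,i_\ell)$ its word. Put $\beta_s=s_{i_1}\cdots s_{i_{s-1}}\alpha_{i_s}$ and $n_s=(\lambda,\beta_s)$. The algebra $R^\lambda(\lambda-w\lambda)$ is a matrix algebra. Its simple module, which we normalize to be self-dual, is the determinantial module
\begin{equation}
M_w(\lambda)=F_{i_\ell}^{(n_\ell)}\cdots F_{i_1}^{(n_1)}\C .
\end{equation}
Suppose $\ell(w)=\ell(wv^{-1})+\ell(v)$. By \cite[\S4]{KKOP1},
\begin{equation}\label{eq:det}
M_w(\lambda')\circ M_w(\lambda)\cong M_w(\lambda+\lambda'),\qquad \Res M_w(\lambda)\cong M_v(\lambda)\boxtimes M_{w,v}(\lambda),
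\end{equation}
with $M_{w,v}(\lambda)$ simple. If $wv^{-1}$ lies in a Levi subalgebra for which $v\lambda$ is dominant, then $M_{w,v}(\lambda)$ is the module $M_{wv^{-1}}(v\lambda)$ for that Levi. Indeed, (R4) shows that it satisfies the cyclotomic relation.

The modules $M_w(\omega_i)$ are the frozen objects of the cluster categorification $\mathscr C_w$ \cite{KKKO}. Morphisms in the localization $\widetilde{\mathscr C}_w$ are defined by convolving both objects with frozen objects and passing to the limit \cite{KKOP2}. Accordingly, the derived endomorphism algebra of the unit is defined as
\begin{equation}\label{eq:ops}
\Ops_w:=\varinjlim_\lambda\ \Ext^*_R\big(M_w(\lambda),M_w(\lambda)\big),
\end{equation}
with transition maps $\alpha\mapsto\id_{M_w(\lambda')}\circ\alpha$. It is graded by degree and spin.

A family of maps depending on $\lambda$ is a \emph{stable isomorphism} if, in each degree and spin, it is bijective once $\underline\lambda$ is large. We use the same term for families depending on an integer $r\to\infty$.

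\subsection{Rickard Complexes}

Let $\mathcal U$ be the idempotent complete 2-category categorifying $\dot U_q(\mathfrak g)$ \cite{KL3,Rou}. The ring $\Pi=\End(1_0)$ is a polynomial ring, with one bubble generator for each $i\in I$ and each positive integer spin. Let $u$ be a product of $E$'s and $F$'s from weight $0$ to weight $0$. Then $\Hom(u,1_0)$ is free over $\Pi$, with a basis of dotted reduced diagrams indexed by matchings of the endpoints \cite{KL3,Web1}. By the commutation relations, $u$ is a summand of a sum of objects $E_{\mathbf i}F_{\mathbf j}1_0$. For these,
\begin{equation}\label{eq:basis}
\Hom(E_{\mathbf i}F_{\mathbf j}1_0,1_0)\cong\Hom(F_{\mathbf j}1_0,F_{\mathbf i^{\mathrm{op}}}1_0)\cong e(\mathbf i^{\mathrm{op}})Re(\mathbf j)\otimes\Pi .
\end{equation}

Realize $B_i^{(a)}=E_i^{(a)}F_i^{(a)}1_0$ as the quotient of $E_i^aF_i^a1_0$ by the images of all crossings. Inserting the unit $1\to E_iF_i$ in the middle gives the Rickard complex \cite{CR}
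\begin{equation}
\Theta_i=\big[\,1_0\to B_i^{(1)}\to B_i^{(2)}\to\cdots\big].
\end{equation}
The term $1_0$ is in degree zero, and the other terms are shifted so that the differential preserves spin. Put
\begin{equation}
\Theta_w=\Theta_{i_\ell}\cdots\Theta_{i_1},\qquad \cK_w=\Hom(\Theta_w,1_0),\qquad \bK_w=\cK_w\otimes_\Pi\C .
\end{equation}
The last two are chain complexes in nonnegative degrees.

We record their size in a case needed later. Suppose each letter occurs at most twice in the word, and any two repeated letters adjacent in $I$ are interlaced. A matching has $d_i$ strands in each direction between the two occurrences of $i$, and $e_s$ caps with both ends on the factor $s$. Let $t$ count the degree. Counting the basis gives the Poincar\'e series of the terms of $\bK_w$:
\begin{equation}\label{eq:fock}
\sum_{d,e}t^{|e|+2|d|}\ \frac{q^{\sum_se_s(e_s+1)/2+\sum_id_i+\sum_{i-j}d_id_j}}{\prod_s(q)_{e_s}\prod_i(q)_{d_i}^2},
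\end{equation}
where $i-j$ runs over the edges of $I$. For one color this is the formula for the bilinear form on $\dot U_q(\mathfrak{sl}_2)$ in \cite{Lau}. Each edge contributes $2d_id_j$ crossings of spin $1/2$.

\section{The Vertex Algebras}\label{sec:voa}

Let $k,n$ be coprime and put $N=k+n$. Let $\rho$ and $Q$ be the Weyl vector and root lattice of $\mathfrak{sl}_k$. The vacuum module of $W_k(k,N)$ has graded dimension \cite{FKW,Ara}
\begin{equation}\label{eq:char}
\chi_{k,n}=\frac1{(q)_\infty^{k-1}}\sum_{\gamma\in Q}\sum_{u\in S_k}\operatorname{sgn}(u)\,q^{(|N\rho-ku\rho+kN\gamma|^2-n^2|\rho|^2)/2kN}.
\end{equation}

For $k=2$ and $n=2m+1$ this is the $(2,2m+3)$ Virasoro minimal model. By Feigin and Frenkel \cite{FF}, its associated graded for the PBW filtration is
\begin{equation}
\mathcal J_m=\C[T,\partial T,\partial^2T,\dots]\big/\big(\partial^j(T^{m+1}):j\ge0\big).
\end{equation}
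We give $\partial^jT$ degree $2$ and spin $j+2$. In particular $\dim_q\mathcal J_m=\chi_{2,2m+1}$, which is $1+q^2+\cdots$ for $m\ge1$.

Let $\sF_p$ be the exterior algebra on generators $\xi_{s,j}$ of degree $1$ and spin $j$, where $1\le s\le p$ and $j\ge1$. It has a derivation $\partial\xi_{s,j}=(j+1)\xi_{s,j+1}$. If $\psi_1^\pm,\dots,\psi_m^\pm$ is a basis of the spin one part of $\sF_{2m}$, then
\begin{equation}\label{eq:FS}
\mathcal J_m\longrightarrow\sF_{2m},\qquad T\longmapsto\textstyle\sum_a\psi_a^+\psi_a^-,
\end{equation}
is an injection of differential algebras. This is the Feigin--Stoyanovsky presentation \cite{FS,CLM} of the principal subspace of the level $m$ vacuum module of $\widehat{\mathfrak{sl}}_2$, with that module realized in $m$ copies of the fermionic Fock space.

\section{Computation of the Space of Local Operators}\label{sec:comp}

We now compute $\Ops_w$ for arbitrary $w$. There are three steps:
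\begin{itemize}
\item Show that the limit \eqref{eq:ops} stabilizes.
\item Express its terms as morphisms between two standard modules in a categorification of $V(\lambda)^*\otimes V(\lambda)$.
\item Show that $\Theta_w$ carries one of these standard modules to the other.
\end{itemize}

\subsection{Stabilization}

\begin{proposition}\label{prop:stab}
For each $\lambda'$ there is a constant $c$ such that, for all $\lambda$, the transition map from $\lambda$ to $\lambda+\lambda'$ in \eqref{eq:ops} is bijective in spins $\le\underline\lambda-c$. Hence $\Ext^*_R(M_w(\lambda),M_w(\lambda))\to\Ops_w$ is a stable isomorphism.
\end{proposition}

\begin{proof}
Put $C=M_w(\lambda')$ and $M=M_w(\lambda)$, modules over $R(\beta')$ and $R(\beta)$. Put $A=R^{\lambda+\lambda'}(\beta')$ and $Z=\Res_{\beta',\beta}(C\circ M)$. By (R3), $Z$ is an injective $A$-module. So $D(S)=\Hom_A(S,Z)$ is an exact functor from $A$-modules to $R(\beta)$-modules.

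We claim that $D$ sends a self-dual simple module to a self-dual simple module or to zero. Let $P_b$ be an indecomposable projective $R(\beta)$-module. The $A$-module $\Hom(P_b,Z)$ is projective. Its class in $V(\lambda+\lambda')$ is the result of applying a canonical basis element of $U^+$ to an extremal vector. Kashiwara \cite[\S8.2]{Kas} proved that the nonzero vectors obtained in this way from one extremal vector are distinct members of the canonical basis. So the nonzero modules $\Hom(P_b,Z)$ are indecomposable injectives with distinct socles. Since
\[
\Hom(P_b,D(S))=\Hom_A(S,\Hom(P_b,Z)),
\]
the module $D(S)$ has length at most one when $S$ is simple.

For self-dual $P_b$, the modules $\Hom(P_b,Z)$ have self-dual characters after one common shift, because $C\circ M$ is self-dual up to shift. Since $A$ has a homogeneous symmetric trace, their socles all have the same shift. Thus the shift of $D(S)$ is independent of the self-dual simple $S$. It is zero, because the unit $M\to D(C)$ is an isomorphism. This proves the claim.

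By adjunction, the transition map is obtained by applying $\RHom(M,-)$ to the unit
\[
M\longrightarrow\RHom_{R(\beta')}(C,Z).
\]
The target has cohomology $D(\mathrm{Tor}_j^{R(\beta')}(A,C))$, which is $M$ for $j=0$. The cyclotomic ideal lies in internal degrees $\ge2\underline\lambda-c_1$, and $C$ has a finite projective resolution. So the modules $\mathrm{Tor}_j$ with $j>0$ lie in internal degrees $\ge2\underline\lambda-c_2$, where $c_1,c_2$ depend only on $\lambda'$. By the claim, the cohomology of the cone is built from self-dual simples shifted down by at least $2\underline\lambda-c_3$. By (R2), $\RHom(M,-)$ sends these to spins $\ge\underline\lambda-c_3/2$. The last statement follows by taking $\lambda'=\omega_i$.
\end{proof}

By (R2), $\Ops_w^j$ lies in spins $\ge j/2$. In particular, each spin component of $\Ops_w$ is finite-dimensional.

\subsection{Standard Modules}

We recall Webster's algebras \cite[\S4]{Web1}. The algebra $\tT^\lambda$ is spanned by quiver Hecke diagrams with one extra red strand labelled $\lambda$. Equivalently, add a vertex to $I$, joined to $i$ by $\lambda_i$ edges, use it exactly once, and set its central dot to zero. In particular, the coinduction formula of (R1) holds for $\tT^\lambda$.

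Put $\lambda^*=-w_0\lambda$. The algebra $\tT$ has two red strands, $\lambda^*$ on the left and $\lambda$ on the right, which may not cross each other. These algebras have bases indexed by permutations and dots, so convolution and the Mackey filtration work as for $R$.

Killing the idempotents whose leftmost strand is black gives finite-dimensional quotients, $R^\lambda$ of $\tT^\lambda$ and $\sT$ of $\tT$. The 2-category $\mathcal U$ acts on $\sT$-modules by exact functors preserving projectives. Here $E_i$ removes a rightmost black strand of color $i$, and $F_i$ is its left adjoint. Let $P_i=R(\alpha_i)=\C[x]$.

\begin{lemma}\label{lem:KK}
Let $Z$ be a finite-dimensional module over $\sT$ or a cyclotomic quotient.
\begin{enumerate}
\item[(a)] There is an exact sequence $0\to P_i\circ Z\to Z\circ P_i\to F_iZ\to0$.
\item[(b)] If $Y$ and $X$ are finite-dimensional modules over $R^{\lambda^*}$ and $R^\lambda$, then $Y\circ X$ is a $\sT$-module. There is an exact sequence $0\to F_iY\circ X\to F_i(Y\circ X)\to Y\circ F_iX\to0$.
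\item[(c)] Ext groups over $\sT$ agree with those over $\tT$. Likewise for $R^\lambda$ and $\tT^\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The part of $Z\circ P_i$ whose leftmost strand is black is $P_i\boxtimes Z$: the new strand has been moved to the far left. Adjunction gives a $\C[x]$-linear map $P_i\circ Z\to Z\circ P_i$. Its cokernel is the largest quotient with no black strand on the far left, which is $F_iZ$. The two modules are free over $\C[x]$ of the same finite rank, and the cokernel is finite-dimensional. So the map is injective. For one red strand, this is the sequence of \cite{KK}.

(b) Every shuffle of the two factors begins with a red strand. The map in (a) for $Y\circ X$ is the composite of the injections $P_i\circ Y\circ X\to Y\circ P_i\circ X\to Y\circ X\circ P_i$.

(c) It suffices to show that $\Ext^{>0}(P,Z)$ vanishes over the larger algebra when $P$ is projective over the quotient. Such $P$ are summands of modules built by applying the $F_i$ and adding red strands on the right. Use induction on the number of strands. If the last step adds a red strand, apply adjunction. If $P=F_iP'$, apply (a), noting that $\Ext^*(P_i\circ P',Z)=0$ and $\Ext^*(P'\circ P_i,Z)=\Ext^*(P',E_iZ)$.
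\end{proof}

For a Weyl group element $v$, let $X_v=M_v(\lambda)$, and let $Y_v$ be the simple $R^{\lambda^*}$-module of weight $-v\lambda$. Both are projective over their cyclotomic quotients. The standard modules
\[
\Delta_v=Y_v\circ X_v
\]
all have weight zero. The functor $\Psi_v(Z)=\Hom(Y_v,\Res Z)$ from $\sT$-modules to $\tT^\lambda$-modules is exact. Adjunction and Lemma \ref{lem:KK}(c) give
\begin{equation}\label{eq:adj}
\RHom_{\sT}(Y_v\circ X,Z)\cong\RHom_{\tT^\lambda}(X,\Psi_vZ).
\end{equation}
Since $X_e$ is a bare red strand, $\Delta_e$ is projective.

An $R^\lambda$-module $X$ has no strands to the left of its red strand, so the Mackey filtration of $\Res(Y_v\circ X)$ has one term. Hence
\begin{equation}\label{eq:mackey}
\Psi_w(Y_v\circ X)\cong N_{w,v}\circ X,\qquad N_{w,v}:=\Hom(Y_w,\Res Y_v).
\end{equation}
In particular $\Hom(Y_v\circ X,Y_v\circ X')=\Hom(X,X')$, and $\End(\Delta_v)=\C$.

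\begin{lemma}\label{lem:serre}
Let $M=M_w(\lambda)$, and let $d=\sum_sn_s$ be its number of strands.
\begin{enumerate}
\item[(a)] $N_{w,e}\cong\sigma M$. More generally, $N_{w,v}\cong\sigma M_{w,v}(\lambda)$ for $v$ as in \eqref{eq:det}.
\item[(b)] Naturally in a finite-dimensional $R(\lambda-w\lambda)$-module $N$,
\[
\RHom_{\tT^\lambda}(X_w,N\circ X_e)\cong\RHom_R(M,N)\cong\RHom_R(\sigma N,M)^\vee[-d].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $F_iY_e=0$, so by (R4) the dot on $E_iY_e$ satisfies $x^{\lambda_i}=0$. Thus $\sigma N_{w,e}$ is an $R^\lambda$-module, hence a sum of copies of $M$. There is one copy, because $E_{i_\ell}^{(n_\ell)}\cdots E_{i_1}^{(n_1)}Y_e=Y_w$. For general $v$, compare $\Res N_{w,e}\cong N_{w,v}\boxtimes N_{v,e}$ with \eqref{eq:det}.

(b) The module $N\circ X_e$ is coinduced from $X_e\boxtimes N$, which gives the first isomorphism. Similarly, $Re(\mathbf j)=P_{j_1}\circ\cdots\circ P_{j_d}$ is coinduced from the reversed product; this follows from (R1) by taking the limit of finite-dimensional quotients. So
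\[
\RHom_R(M,Re(\mathbf j))\cong\RHom_{\C[x_1,\dots,x_d]}\big(e(\mathbf j^{\mathrm{op}})M,\C[x_1,\dots,x_d]\big)\cong(e(\mathbf j^{\mathrm{op}})M)^\vee[-d].
\]
Therefore $\RHom_R(M,R)[d]$ is a right module with the ungraded character of the simple module $(\sigma M)^\vee$. By (R1) it is that module. As $M$ has finite projective dimension,
\[
\RHom_R(M,N)\cong(\sigma M)^\vee\otimes^L_RN[-d]\cong\RHom_R(N,\sigma M)^\vee[-d].\qedhere
\]
\end{proof}

Combining \eqref{eq:adj}, \eqref{eq:mackey} and Lemma \ref{lem:serre}, we find
\begin{equation}\label{eq:standard}
\RHom_{\sT}(\Delta_w,\Delta_e)[d]\cong\RHom_R(M,M)^\vee.
\end{equation}

\subsection{The Action of Rickard Complexes}

\begin{proposition}\label{prop:rickard}
Suppose $s_iv>v$ and put $p=(v\lambda,\alpha_i)$. There is a quasi-isomorphism $\Theta_i\Delta_v\to\Delta_{s_iv}[-p]$.
\end{proposition}

\begin{proof}
Drop the subscripts $i$ and $v$. We have $EX=0$ and $FY=0$, so Lemma \ref{lem:KK}(b) gives $F^a\Delta=Y\circ F^aX$. The Mackey filtration of $E^aF^a\Delta$ is indexed by the number $b$ of removed strands that come from $Y$. Its subquotients are
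\[
\mathrm{Ind}_{\NH_b\otimes\NH_{a-b}}^{\NH_a}\big(E^bY\circ E^{a-b}F^aX\big).
\]
The unit adds a strand to the factor $X$. So it preserves the filtration, and acts on the subquotients through the unit for $X$. Dividing by the crossings, we see that $\Theta\Delta$ is filtered by the complexes $E^{(b)}Y\circ K_b$ for $0\le b\le p$, where
\[
K_b=\big[F^{(b)}X\to EF^{(b+1)}X\to\cdots\to E^{(p-b)}F^{(p)}X\big]
\]
starts in degree $b$. The piece $b=p$ is the quotient $\Delta_{s_iv}[-p]$. It remains to show that $K_b$ is contractible for $b<p$.

By the $\mathfrak{sl}_2$ relations, the terms of $K_b$ are sums of copies of $F^{(b)}X$. It therefore suffices to show that $\Hom(F^bX,K_b)$ is exact. By (R4), $\Hom(F^bX,E^cF^{b+c}X)=\NH^p_{b+c}$, and the unit acts by the inclusion $\NH^p_{b+c}\to\NH^p_{b+c+1}$.

Dividing $\NH_a^p$ by the crossings of $F^a$ leaves its polynomial representation
\[
H_a=\C[x_1,\dots,x_a]/(h_{p-a+1},\dots,h_p),
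\]
the cohomology of the variety of flags $V_1\subset\dots\subset V_a\subset\C^p$. The crossings of $E^c$ act on $H_{b+c}$ by Demazure operators in the last $c$ variables. Their images are the invariants of the simple transpositions, so the quotient is the sign component, which is $\bigwedge^c_{H_b}H_{b+1}$. The differential is the wedge product with $1$. Now $H_{b+1}$ is free over $H_b$ with basis $1,x_{b+1},\dots,x_{b+1}^{p-b-1}$. So the complex is exact when $b<p$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
For every $w$ and every dominant $\lambda$, there is an isomorphism of bigraded vector spaces
\begin{equation}\label{eq:finite}
\Ext^*_R\big(M_w(\lambda),M_w(\lambda)\big)^\vee\cong H_*\,\Hom_{\sT}(\Theta_w\Delta_e,\Delta_e).
\end{equation}
The natural map $\bK_w\to\Hom_{\sT}(\Theta_w\Delta_e,\Delta_e)$ is a stable isomorphism of complexes. Consequently
\[
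\Ops_w^\vee\cong H_*(\bK_w).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prop:rickard}, $\Theta_w\Delta_e$ is a projective resolution of $\Delta_w[-d]$. So \eqref{eq:standard} gives \eqref{eq:finite} up to a shift of spin. The shift is zero: in degree zero the left side is $\C$, and the right side is a quotient of $\End(\Delta_e)=\C$.

Bubbles of positive spin act by zero on $\Delta_e$. So for each 1-morphism $u$ there is a map
\[
\Hom(u,1_0)\otimes_\Pi\C\to\Hom_{\sT}(u\Delta_e,\Delta_e).
\]
To see that it is a stable isomorphism, we may take $u=E_{\mathbf i}F_{\mathbf j}1_0$. Lemma \ref{lem:KK}(b) gives $F_{\mathbf j}\Delta_e=Y_e\circ F_{\mathbf j}X_e$. By \eqref{eq:basis} and \eqref{eq:mackey}, the map is then the projection $e(\mathbf i^{\mathrm{op}})Re(\mathbf j)\to e(\mathbf i^{\mathrm{op}})R^\lambda e(\mathbf j)$, which is a stable isomorphism. Each degree of $\Theta_w$ involves only finitely many $u$. Proposition \ref{prop:stab} completes the proof.
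\end{proof}

\noindent\textbf{Remark.} When \eqref{eq:fock} applies, the Euler character of $\bK_w$ is
\begin{equation}
(q)_\infty^{\ell}\sum_d\frac{q^{\sum_id_i+\sum_{i-j}d_id_j}}{\prod_i(q)_{d_i}^2}.
\end{equation}
For $w=w_{2,2m+1}$, this is $(q)_\infty^{2m+2}$ times the C\'ordova--Shao formula for $(A_1,A_{2m})$ \cite{CS}. The caps are the modes of the infrared vector multiplets, and the connecting strands are the BPS particles and antiparticles. Theorem \ref{thm:main} supplies a differential on this infrared Fock space whose homology is dual to the local operators.

\section{The Theories $(A_{k-1},A_{n-1})$}\label{sec:AD}

Let $k,n$ be coprime, and put $N=k+n$, $\mathfrak g=\mathfrak{sl}_N$ and $w=w_{k,n}$. Then $\mathscr C_w$ categorifies the coordinate ring of the big cell of $\mathrm{Gr}(k,N)$. The permutation $w$ is an $N$-cycle, and its positive braid closes to the torus knot $T(k,n)$.

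\subsection{Colored Homology of Torus Knots}

Let $\mathbb X_1,\dots,\mathbb X_N$ be alphabets of size $r$, and put $A_r=\bigotimes_a\mathrm{Sym}(\mathbb X_a)$. Khovanov and Lauda \cite[\S6]{KL3} define a 2-functor $\Gamma_r$ from $\mathcal U$ to singular Soergel bimodules, sending $1_0$ to $A_r$. The bubbles of color $a$ are sent, up to conventions, to the coefficients of the ratio of the Chern polynomials of $\mathbb X_a$ and $\mathbb X_{a+1}$. Hence $\Pi\otimes\mathrm{Sym}(\mathbb X_1)\to A_r$ is a stable isomorphism.

The complex adjoint to $\Gamma_r\Theta_w$ is the Rickard complex $C_r$ of a positive permutation braid with all strands colored $r$. Put
\[
\cK^{(r)}=\Hom(\Gamma_r\Theta_w,A_r)=\Hom(A_r,C_r),\qquad \mathcal H^{(r)}=H_*(\cK^{(r)}).
\]
The terms of $\cK^{(r)}$ are free over $A_r$. The space $\mathcal H^{(r)}$ is the part of Hochschild degree zero in the $\bigwedge^r$-colored Khovanov--Rozansky homology of $T(k,n)$ \cite{WW}.

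\begin{lemma}\label{lem:soergel}
The map $\cK_w\otimes_\Pi A_r\to\cK^{(r)}$ is a stable isomorphism of complexes.
\end{lemma}

\begin{proof}
It is surjective, by Webster's theorem that $\Gamma_r$ is full once symmetric functions are adjoined \cite{Web2}. For injectivity, we reduce by \eqref{eq:basis} to maps $F_{\mathbf j}\to F_{\mathbf i}$. The bimodule $\Gamma_rF_{\mathbf j}$ is obtained from $A_r$ by adjoining the dots, subject to relations whose spins tend to infinity with $r$. In a bounded range of spins, we therefore get the polynomial representation of $R$ tensored with $A_r$. That representation is faithful and finite over the center of $R$, which proves injectivity in each spin for large $r$.
\end{proof}

\begin{lemma}\label{lem:parity}
The space $\mathcal H_j^{(r)}$ vanishes for odd $j$, and lies in spins $\ge j/2$.
\end{lemma}

\begin{proof}
Conners \cite[Corollary 1.2]{Con} proved that the colored homology of a positive torus knot is concentrated in degrees of one parity. The identity of $A_r$ is not a boundary, since $\cK_1^{(r)}$ lies in positive spins. So the parity is even.

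Let $\mathrm{Pol}$ be the polynomial ring in all $Nr$ variables. By fork-sliding \cite[Proposition 2.27]{HRW1}, the complex $\mathrm{Pol}\otimes_{A_r}C_r$ is homotopy equivalent, up to shift, to the Rouquier complex of the cabled permutation, restricted to $A_r$ on one side. This permutation is minimal in its coset. Patimo \cite{Pat} proved that the minimal model of such a complex is perverse: its terms are sums of self-dual indecomposables, with internal shift equal to the degree. The term $\mathrm{Pol}$ in degree zero and spin zero survives in the minimal model, so this holds in our normalization.

Morphisms between self-dual indecomposables have nonnegative spin. Hence $H_j\Hom(\mathrm{Pol},\mathrm{Pol}\otimes_{A_r}C_r)$ lies in spins $\ge j/2$. By adjunction, it contains $\mathcal H^{(r)}_j$ as a summand.
\end{proof}

\begin{lemma}\label{lem:split}
There is an isomorphism of bigraded spaces $H_*(\bK_w)\cong H_*(\cK_w)\otimes\sF_{N-1}^\vee$.
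\end{lemma}

\begin{proof}
Symmetric functions slide along the strands of $C_r$ up to bimodule homotopy \cite{HRW2}. Since $w$ is an $N$-cycle, the differences of power sums
\[
p_j(\mathbb X_a)-p_j(\mathbb X_{a+1}),\qquad 1\le a<N,\quad 1\le j\le r,
\]
act on $\cK^{(r)}$ by $A_r$-linearly null-homotopic maps. The cone of each is thus a sum of two shifted copies of $\cK^{(r)}$, as a complex of $A_r$-modules. Iterating, the quotient of $\cK^{(r)}$ by this regular sequence has homology $\mathcal H^{(r)}$ tensored with an exterior algebra.

By Lemma \ref{lem:soergel}, that quotient is stably $\bK_w\otimes\mathrm{Sym}(\mathbb X_1)$, while $\cK^{(r)}$ is stably $\cK_w\otimes\mathrm{Sym}(\mathbb X_1)$. Cancel the common factor in the Poincar\'e series.
\end{proof}

\subsection{The Character}

\begin{lemma}\label{lem:RJ}
As $r\to\infty$ through multiples of $k$, the Euler character of $\mathcal H^{(r)}$ tends to $\chi_{k,n}/(q)_\infty$.
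\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to a signed power of $q$. In Hochschild degree zero, the unknot colored by $\mu$ has value $s_\mu(1,q,q^2,\dots)$. The Rosso--Jones formula \cite{RJ,LZ}, after transposing the partitions, reads
\[
\chi(\mathcal H^{(r)})\doteq\sum_\mu c_\mu\,q^{n\kappa(\mu)/k}\,s_{\mu^t}(1,q,q^2,\dots),\qquad h_r[p_k]=\sum_\mu c_\mu s_\mu ,
\]
where $\kappa(\mu)$ is the sum of the contents. Only partitions with at most $k$ rows occur.

Put $\delta=(k-1,\dots,0)$ and $x=\mu+\delta$, and let $y$ be the projection of $x$ to the trace zero hyperplane. Up to constants independent of $\mu$,
\[
\kappa(\mu)=\tfrac12|y|^2,\qquad \textstyle\sum_a\binom{\mu_a}2=\tfrac12|y|^2-(y,\rho).
\]
The hook formula and the Weyl denominator formula then show that the coefficient of $c_\mu$ is, up to a common factor,
\[
f(x)=\frac{q^{N|y|^2/2k}\sum_{u\in S_k}\operatorname{sgn}(u)q^{-(y,u\rho)}}{\prod_a(q)_{x_a}}.
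\]
This is antisymmetric in $x$. In $k$ variables, multiplying $h_r[p_k]$ by the Vandermonde determinant gives the sum of the alternants with exponents $\delta+k\nu$, over $\nu\in\mathbb Z_{\ge0}^k$ with $|\nu|=r$. So $\chi(\mathcal H^{(r)})\doteq\sum_\nu f(\delta+k\nu)$.

For $k\mid r$ we have $y=\rho+k\gamma$, where $\gamma=\nu-(r/k,\dots,r/k)\in Q$. The exponent of $q$ in the numerator is $|Ny-ku\rho|^2/2kN$ up to a constant. It is positive definite in $\gamma$, and for fixed $\gamma$ each $(q)_{x_a}$ tends to $(q)_\infty$. The limit is therefore \eqref{eq:char} divided by $(q)_\infty$. The normalizations agree, since both series begin with $1$, the first by Lemma \ref{lem:parity}.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:AD}
Let $k,n$ be coprime, and put $\mathcal V_{k,n}=H_*(\cK_{w_{k,n}})^\vee$. There is an isomorphism of bigraded vector spaces
\[
\Ops_{w_{k,n}}\cong\mathcal V_{k,n}\otimes\sF_{k+n-1}.
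\]
The space $\mathcal V_{k,n}$ lies in even degrees. As a space graded by spin, it is isomorphic to the vacuum module of $W_k(k,k+n)$. Its Poincar\'e series is
\begin{equation}\label{eq:mac}
\sum_jt^j\dim_q\mathcal V^j_{k,n}=(q)_\infty\lim_{r\to\infty}\sum_jt^j\dim_q\mathcal H^{(r)}_j .
\end{equation}
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:main} and Lemma \ref{lem:split}. Lemma \ref{lem:soergel} gives \eqref{eq:mac}, and Lemma \ref{lem:parity} then gives evenness. The bound in Lemma \ref{lem:parity} shows that each spin involves only finitely many degrees, uniformly in $r$. We may therefore put $t=-1$ in \eqref{eq:mac}. Lemma \ref{lem:RJ} and evenness give $\dim_q\mathcal V_{k,n}=\chi_{k,n}$.
\end{proof}

\noindent\textbf{Remark.} In physical terms, the degree is twice the $SU(2)_R$ charge. So \eqref{eq:mac} is a mathematical definition of the Macdonald index of $(A_{k-1},A_{n-1})$. For $k=2$, Theorem \ref{thm:ring} shows that it is the refined Virasoro character proposed in \cite{Song}.

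\section{The Operator Product in $(A_1,A_{2m})$}\label{sec:ring}

We determine the product by mapping $\Ops_w$ to free fermions. We find a stress tensor in the image, and then use Theorem \ref{thm:AD} to see that the map is injective.

\subsection{Restriction to Free Fermions}

In this subsection $w$ is arbitrary. By \eqref{eq:det}, the restriction of $M_w(\lambda)$ to the word $i_1^{n_1}\cdots i_\ell^{n_\ell}$ is the product of the simple modules $L_s$ over $\NH_{n_s}$. This restriction categorifies Feigin's homomorphism to a quantum torus.

The algebra $\NH_{n_s}$ is a matrix algebra over the symmetric polynomials. So $\Ext^*(L_s,L_s)$ is the exterior algebra on the tangent space of $\mathrm{Sym}^{n_s}\mathbb A^1$ at the origin. Let $\xi_{s,j}$ be the basis dual to the power sums, and write $\xi_s=\xi_{s,1}$.

Adding a scalar $\epsilon$ to all dots is an automorphism of $R$. For $\epsilon^2=0$, it turns a module $M$ into a self-extension $M_\epsilon$. Let $\eta_i\in\Ops_w^1$ be the class obtained from $M_w(\omega_i)$.

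\begin{lemma}\label{lem:res}
Restriction defines an algebra map $\res:\Ops_w\to\sF_\ell$. Its image is stable under $\partial$, and $\res\eta_i=\sum_s(\omega_i,\beta_s)\xi_s$.
\end{lemma}

\begin{proof}
The restriction of a convolution has a Mackey filtration by exact functors. One subquotient is the convolution, block by block, of the restrictions. For $M_w(\lambda')\circ M_w(\lambda)$ it is the only nonzero subquotient, since the restriction is simple. The same then holds after translating a factor. Hence restriction commutes with convolution of Ext classes.

For nilHecke modules, convolution is addition of divisors on $\mathbb A^1$. Power sums are additive, so the transition maps fix each $\xi_{s,j}$. This defines $\res$, and gives the formula for $\eta_i$.

Let $\alpha\in\Ext^*(M,M)$ with $M=M_w(\lambda)$, and let $\alpha_\epsilon$ be its translate over $\C[\epsilon]/\epsilon^2$. Put $M'=M_w(\lambda')$ with $\underline\lambda'$ large. Proposition \ref{prop:stab} applies to $\id_{M_\epsilon}\circ-$, as one sees by reducing modulo $\epsilon$. So
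\[
\alpha_\epsilon\circ\id_{M'}=\id_{M_\epsilon}\circ(\alpha'+\epsilon\alpha'')
\]
for some $\alpha',\alpha''\in\Ext^*(M',M')$. Translation sends the power sum $p_{j+1}$ to $p_{j+1}+(j+1)\epsilon p_j$, and so sends $\xi_{s,j}$ to $\xi_{s,j}+\epsilon\,\partial\xi_{s,j}$. Restricting the displayed identity gives $\res\alpha''=\partial\res\alpha$.
\end{proof}

\begin{lemma}\label{lem:cox}
If $w$ is a Coxeter element, then $\res$ is an isomorphism and the differential of $\bK_w$ is zero.
\end{lemma}

\begin{proof}
The roots $\beta_s$ form a basis, so the $\res\eta_i$ span the spin one generators. By Lemma \ref{lem:res}, $\res$ is surjective. By \eqref{eq:fock}, the terms of $\bK_w$ have the same bigraded dimension as $\sF_\ell$. Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

\subsection{Operators of Degree Two}

From now on $n\ge2$ and $w=w_{2,n}$, with word
\[
(2,3,\dots,n+1,\ 1,2,\dots,n).
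\]
Label its positions by $(1,a)$ and $(2,a)$ for $1\le a\le n$. Thus $w=c'c$, where $c=s_{n+1}\cdots s_2$ and $c'=s_n\cdots s_1$ are Coxeter elements of Levi subalgebras. Each letter $2\le i\le n$ occurs at the two positions $(1,i-1)$ and $(2,i)$, and \eqref{eq:fock} applies.

Placing diagrams side by side embeds $\mathcal S=\bK_{c'}\otimes\bK_c$ in $\bK_w$. This subcomplex has zero differential, by Lemma \ref{lem:cox}.

\begin{lemma}\label{lem:low}
The map $\mathcal S_2\to H_2(\bK_w)$ is surjective. The spin one part of $H_1(\bK_w)$ has dimension $n+1$, and the spin two part of $H_4(\bK_w)$ is zero.
\end{lemma}

\begin{proof}
In degree one, $\bK_w$ equals $\mathcal S$, with a basis of dotted caps $x^a\theta_s$. In degree two it is spanned by $\mathcal S_2$ and the diagrams $x^ay^bJ_i$. Here $J_i$ consists of two nested caps joining the two occurrences of $i$, and $x,y$ are the dots on these caps. The differential attaches a cup to one factor, so
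\begin{equation}\label{eq:dJ}
d(x^ay^bJ_i)=\pm x^{a+b}\theta_{1,i-1}\pm x^{a+b}\theta_{2,i}.
\end{equation}
In particular, the spin one part of $H_1$ has dimension $2n-(n-1)$.

The letter $i+1$ occurs between the two occurrences of $i$. Add a cap there, inside $x^ay^bJ_i$, and apply $d$. Two of the three terms lie in $\mathcal S$. The third contains a bubble of color $i+1$ and spin one, enclosed by both $i$-strands. The bubble slide relations \cite[\S3.1]{KL3} turn it into $\pm(x-y)$, plus an outer bubble that vanishes in $\bK_w$. So modulo boundaries and $\mathcal S_2$, every 2-chain has the form $\sum_if_i(x)J_i$. By \eqref{eq:dJ} it is a cycle only if all $f_i$ vanish.

By \eqref{eq:fock}, the chains of degree four and spin two have a basis indexed by the objects $u=B_i^{(2)}$ and $u=B_i^{(1)}B_j^{(1)}$ with $|i-j|\ge2$, where $2\le i,j\le n$. The basis vector for $u$ pairs the copy of $u$ in $\Theta_{c'}$ with the copy in $\Theta_c$, and is adjoint to $\id_u$. Lowering one exponent in $\Theta_c$ gives a component of its differential. This component is adjoint to a component of the Rickard differential, so it is nonzero. It lies in a summand that determines $u$, and to which no other basis vector contributes. Hence $d$ is injective on these chains.
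\end{proof}

\begin{proposition}\label{prop:inj}
The map $\res$ is injective on $\Ops_w^2$.
\end{proposition}

\begin{proof}
Work in a fixed spin with $\underline\lambda$ large, and omit $\lambda$ from the notation. The map $\res$ factors through
\[
\Ext^*(M_w,M_w)\to\Ext^*(M_c\circ M_{w,c},M_w)=\Ext^*(M_c,M_c)\otimes\Ext^*(M_{w,c},M_{w,c}).
\]
Here $M_{w,c}$ is the determinantial module for $c'$ and the weight $(\lambda_1+\lambda_2,\lambda_3,\dots,\lambda_{n+1})$. By Lemma \ref{lem:cox}, the remaining restriction is a stable isomorphism. So it suffices to show that the displayed map is injective in degree two. By Lemma \ref{lem:serre}, its dual is
\begin{equation}\label{eq:dualres}
\Ext^*_{\tT^\lambda}(X_w,N_{w,c}\circ N_{c,e}\circ X_e)\to\Ext^*_{\tT^\lambda}(X_w,N_{w,e}\circ X_e)=\Ext^*_{\sT}(\Delta_w,\Delta_e).
\end{equation}
By Lemma \ref{lem:low}, it is enough to show that the image of \eqref{eq:dualres} contains the image of $\mathcal S$. We do this in two steps.

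\emph{Step 1: classes from $\mathcal S$ are sums of products $gf$, with $f\in\Ext^*(\Delta_w,\Delta_c)$ and $g\in\Ext^*(\Delta_c,\Delta_e)$.} Choose an injective resolution $\Delta_e\to\mathcal I$. For a bounded complex $Z$ of $\sT$-modules of weight zero, composition gives a chain map
\[
\mathrm{ev}_Z:\cK_{c'}\otimes_\Pi\Hom(Z,\mathcal I)\to\Hom(\Theta_{c'}Z,\mathcal I),
\]
natural in $Z$. The map from $\mathcal S$ factors through $\mathrm{ev}_Z$ for $Z=\Theta_c\Delta_e$. Since $\cK_{c'}$ is a nonnegatively graded complex of free $\Pi$-modules, Proposition \ref{prop:rickard} lets us replace $Z$ by a shift of $\Delta_c$ without changing the image in homology. Bubbles of positive spin act by zero on $\Delta_c$. So the source becomes $\bK_{c'}\otimes\Hom(\Delta_c,\mathcal I)$, and $\mathrm{ev}$ composes a map $\Theta_{c'}\Delta_c\to\Delta_c$ with a map $\Delta_c\to\mathcal I$. Since $\Theta_{c'}\Delta_c$ is a shift of $\Delta_w$ in the derived category, this proves Step 1.

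\emph{Step 2: every such product lies in the image of \eqref{eq:dualres}.} The counit $Y_c\circ\Psi_cZ\to Z$ and the bottom step of the Mackey filtration give a natural transformation of exact functors
\[
\mu_Z:N_{w,c}\circ\Psi_cZ\to\Psi_wZ .
\]
It is the isomorphism \eqref{eq:mackey} when $Z=\Delta_c$. By naturality, $\Psi_w(g)$ factors through $\mu_{\Delta_e}$. Under \eqref{eq:adj}, the class $gf$ is therefore in the image of the map induced by
\[
\mu_{\Delta_e}:N_{w,c}\circ N_{c,e}\circ X_e\to N_{w,e}\circ X_e .
\]
By coinduction, maps between these two modules correspond to maps $N_{w,c}\circ N_{c,e}\to N_{w,e}$. These form a one-dimensional space, by \eqref{eq:det} and Lemma \ref{lem:serre}(a). So $\mu_{\Delta_e}$ induces a multiple of \eqref{eq:dualres}.
\end{proof}

\subsection{The Stress Tensor}

Let $z_s$ be the sum of the dots in block $s$, and let $V$ be the span of the $z_s$. The $\xi_s$ form the dual basis. So the part of $\sF_{2n}$ of degree two and spin two is the space of skew forms on $V$. For $2\le i\le n$, put
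\[
v_i=z_{1,i-1}+z_{2,i}-z_{1,i}-z_{2,i-1},\qquad \varphi_i=\xi_{1,i-1}-\xi_{2,i}.
\]
Then $\varphi_i(v_{i\pm1})=\pm1$, and $\varphi_i(v_j)=0$ for all other $j$. Let $U$ be the span of the $v_i$, which has dimension $n-1$. In the standard coordinates, $\beta_{1,a}=\varepsilon_2-\varepsilon_{a+2}$ and $\beta_{2,a}=\varepsilon_1-\varepsilon_{a+2}$. By Lemma \ref{lem:res}, the classes $\res\eta_1,\dots,\res\eta_{n+1}$ form a basis of the annihilator $U^\perp$.

\begin{lemma}\label{lem:form}
Let $\alpha\in\Ops^2_w$ have spin two, and put $\Omega=\res\alpha$. There is a scalar $\kappa$ such that $\Omega(v_i,-)=\kappa\varphi_i$ for all $i$.
\end{lemma}

\begin{proof}
Fix $i$. By moving commuting letters, we can make the positions $(1,i-1)$, $(1,i)$, $(2,i-1)$, $(2,i)$ consecutive. This changes the restriction functor only by an isomorphism. Let $R'$ be the parabolic subalgebra that merges these four blocks, and let $M'$ be the restriction of $M_w(\lambda)$ to $R'$.

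The module $M'$ is a product of simple nilHecke modules and one determinantial module of type $A_3$. The latter has word $(i,i+1,i-1,i)$ and weight $(\lambda_1,\lambda_2+\dots+\lambda_i,\lambda_{i+1})$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:low} to it, with $n=2$. For large $\underline\lambda$, its self-extensions of spin one are spanned by the three translation classes, whose restrictions vanish on $v_i$. Therefore every spin one class in $\Ext^1_{R'}(M',M')$ restricts to a functional that vanishes on $v_i$.

Let $z\in V$ satisfy $\varphi_i(z)=0$. Then $z$ is central in $R'$, because the sum of all dots of one color is central. It kills the simple module $M'$, so it acts null-homotopically on a projective resolution. The homotopy defines an operator $\iota_z:\Ext^2_{R'}(M',M')\to\Ext^1_{R'}(M',M')$, which does not depend on the choices and commutes with restriction. On the nilHecke algebras, the Koszul resolution shows that $\iota_z$ is contraction with $z$. Applying it to $\alpha$ gives $\Omega(z,v_i)=0$.

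Hence $\Omega(v_i,-)=\kappa_i\varphi_i$ for some scalar $\kappa_i$. Skew-symmetry on the pair $v_i,v_{i+1}$ gives $\kappa_i=\kappa_{i+1}$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:ring}
Let $m\ge1$ and $w=w_{2,2m+1}$. The map $\res:\Ops_w\to\sF_{4m+2}$ is injective, and its image is a differential subalgebra. There is an isomorphism of bigraded differential algebras
\[
\Ops_w\cong\mathcal J_m\otimes\sF_{2m+2},
\]
in which the free fermions are the classes $\eta_i$.
\end{theorem}

\begin{proof}
Put $n=2m+1$. By Theorem \ref{thm:AD}, $\mathcal V_{2,n}$ has a one-dimensional part of spin two, and no other part of spin at most two except the vacuum. Its degree is even, positive and at most four. By Lemma \ref{lem:low} it is not four. So the spin two part of $\Ops_w^2$ has dimension $\binom{n+1}2+1$.

By Proposition \ref{prop:inj}, some $\Omega$ in the image of this space does not lie in $\bigwedge^2U^\perp$. Its scalar $\kappa$ in Lemma \ref{lem:form} is then nonzero. So $\Omega|_U$ is a nonzero multiple of the skew form of the quiver $A_{2m}$, which is nondegenerate.

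Split $V$ into $U$ and its $\Omega$-orthogonal complement. The part of $\Omega$ on the complement lies in $\bigwedge^2U^\perp$, so it is a combination of products of the $\res\eta_i$. Subtracting it, we obtain $T\in\Ops^2_w$ with
\[
\res T=\sum_{a=1}^m\psi_a^+\psi_a^-,
\]
where the $\psi_a^\pm$ and the $\res\eta_i$ together form a basis of $V^*$.

By Lemma \ref{lem:res}, the image of $\res$ contains all derivatives of $\res T$ and of the $\res\eta_i$. By \eqref{eq:FS}, these generate a copy of $\mathcal J_m\otimes\sF_{2m+2}$. In each spin, this algebra has the same finite dimension as $\Ops_w$, by Theorem \ref{thm:AD}. Therefore $\res$ is an isomorphism onto it.
\end{proof}

\noindent\textbf{Remark.} For the original Argyres--Douglas theory $(A_1,A_2)$, the interacting factor is generated by the stress tensor with the single relation $T^2=0$. Its Poincar\'e series is the Rogers--Ramanujan sum
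\[
\sum_{a\ge0}\frac{t^{2a}q^{a^2+a}}{(q)_a}.
\]
Thus the Lee--Yang vacuum module, with its PBW grading, appears in the self-extensions of the unit in the category attached to $\mathrm{Gr}(2,5)$.

\end{document}
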